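\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\cB{\mathcal{B}}
\newcommand\cS{\mathcal{S}}
\newcommand\fe{\mathfrak{e}}
\newcommand\eps{\varepsilon}
\newcommand\pa{\partial}

\begin{document}

\title[Boundary estimates for Kimura equations]
{Boundary estimates for Kimura equations by an elementary $L^2$ method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Epstein and Pop proved that local weak solutions of generalized Kimura equations with partial Dirichlet boundary conditions are smooth up to the faces and corners of the domain, and that their derivatives obey pointwise bounds in terms of a weighted $L^2$-norm. We give a short, self-contained proof of this theorem. All higher-order estimates come from one integration by parts for a model operator, in which zero and positive weights are treated together. We use no Schauder theory, heat kernel estimates, Moser iteration or conjugation of the equation.
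\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the boundary regularity of weak solutions of the parabolic equations defined by \emph{generalized Kimura operators}. This class of degenerate operators on manifolds with corners is due to C.~L.~Epstein and R.~Mazzeo \cite{EM13}, and it contains the Wright--Fisher operators of population genetics. Our purpose is to give an elementary proof of the main theorem of C.~L.~Epstein and C.~A.~Pop in \cite{EP}. The theorem is local, so we work in adapted coordinates $z=(x,y)$ on $S:=(0,\infty)^n\times\RR^m$, where the operator is
\begin{equation}
\label{eq:L}
\begin{aligned}
Lu&=\sum_{i=1}^n\left(x_iu_{x_ix_i}+b_iu_{x_i}\right)+\sum_{i,j=1}^nx_ix_ja_{ij}u_{x_ix_j}+\sum_{i=1}^n\sum_{l=1}^mx_ic_{il}u_{x_iy_l}\\
&\quad+\sum_{l,k=1}^md_{lk}u_{y_ly_k}+\sum_{l=1}^me_lu_{y_l}+cu.
\end{aligned}
\end{equation}

\subsection{Boundary regularity of local weak solutions}

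Let $N:=n+m$ and $\cB_r:=(0,r)^n\times(-r,r)^m$. We write $\pa_1,\dots,\pa_N$ for the derivatives in $x_1,\dots,x_n,y_1,\dots,y_m$, and $D^\alpha:=\pa_1^{\alpha_1}\cdots\pa_N^{\alpha_N}$. Our hypotheses are those of \cite{EP}.

\begin{assump}
\label{assump}
The following conditions hold on $\bar\cB_2$.
\begin{enumerate}
\item[1.] The coefficients in \eqref{eq:L} are smooth functions of $z$.
\item[2.] (Cleanness) There are $0\le n_0\le n$ and $\beta_0>0$ such that $b_i=0$ on $\{x_i=0\}$ for $i\le n_0$, and $b_j\ge\beta_0$ on $\{x_j=0\}$ for $n_0<j\le n$.
\item[3.] (Ellipticity) For some $\lambda>0$ and all $(\xi,\eta)\in\RR^n\times\RR^m$,
\begin{equation}
\label{eq:ell}
|\xi|^2+\sum a_{ij}\xi_i\xi_j+\sum c_{il}\xi_i\eta_l+\sum d_{lk}\eta_l\eta_k\ge\lambda(|\xi|^2+|\eta|^2).
\end{equation}
\end{enumerate}
\end{assump}

The restriction of $b_i$ to $\{x_i=0\}$ is the \emph{weight} of that face. We call the faces with $i\le n_0$ the \emph{Dirichlet faces}. From now on the index $j$ always runs over $n_0+1,\dots,n$. Weak solutions, which are defined in \S\ref{sec:def}, are taken with respect to the measure
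\begin{equation}
\label{eq:mu}
d\mu:=\omega\,dz,\qquad \omega(z):=\prod_{i\le n_0}x_i^{-1}\prod_jx_j^{b_j(z)-1}.
\end{equation}

\begin{thm}[Boundary regularity; Epstein and Pop]
\label{thm:main}
Let $L$ satisfy Assumption \ref{assump}, and let $T>0$ and $0<r<R<1$. Every local weak solution $u\in L^2((0,T);L^2(\cB_R;d\mu))$ of $u_t-Lu=0$ on $(0,T)\times\cB_R$ belongs to $C^\infty((0,T]\times\bar\cB_r)$. For $\alpha\in\NN^N$, $\tau\in\NN$ and $0<t_1<T$, there is a constant $C=C(\alpha,\tau,L,r,R,t_1,T)$ such that
\begin{equation}
\label{eq:main}
|\pa_t^\tau D^\alpha u(t,z)|\le C\|u\|_{L^2((0,T);L^2(\cB_R;d\mu))}\prod_{i\le n_0,\ \alpha_i=0}x_i,
\qquad\forall\,(t,z)\in[t_1,T]\times\bar\cB_r.
\end{equation}
\end{thm}

The four estimates in \cite[Theorem 1.2]{EP} all follow from \eqref{eq:main} with $r=R/4$.

The exponents in \eqref{eq:mu} vary from point to point, so each integration by parts against $d\mu$ produces logarithms. We therefore use $d\mu$ for just one estimate, the energy inequality of Lemma \ref{lem:energy}. Higher derivatives are measured with \emph{constant} exponents. In those norms the model heat operator gains two derivatives, with constant $1$ at every order (Lemma \ref{lem:model}), and explicit exponential solutions show that its range is dense (Lemma \ref{lem:dense}). After rescaling, $L$ is a small perturbation of the model and inherits both properties. The resulting solution operator $G$ gains two derivatives, and the energy inequality shows that
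\[
\varphi u=G\big([\pa_t-L,\varphi]u\big)
\]
for every cutoff function $\varphi$. The commutator costs only one derivative, so $u$ is smooth by induction.

\subsection{Comparison with previous research}

The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{EP}. It has four stages: (a) the weak solution is approximated by smooth solutions, whose existence comes from the Schauder theory of the monograph \cite{EM13}; (b) the variable-coefficient equation is differentiated to all orders, which gives weighted Sobolev estimates and preliminary pointwise bounds; (c) these bounds justify a Doob transform to an operator with positive weights; (d) the transformed solution is estimated using the Moser iteration of \cite{EM16} and the local Schauder estimates of \cite{Pop}. None of these stages occurs below, and we use no result of those works. We assume only textbook facts, chiefly the Weierstrass approximation theorem, the unweighted Sobolev embedding on a box, and the chain rule recalled before Lemma \ref{lem:energy}.

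Several of our ingredients have a history. The model operator, its scaling, and the fact that differentiation in $x_i$ raises the $i$-th weight by one are basic to \cite{EM13}. Our norms are constant-exponent versions of those in \cite[\S3]{EP}, and similar norms are standard in the theory of Jacobi and Laguerre expansions. For a single face with positive weight, $L^2$ estimates of this kind are familiar from the linearized porous medium equation \cite{Koch,Kienzler,Seis}. The exponential solutions are the Laplace transforms of Feller's diffusion \cite{Feller}. The cutoff at the Dirichlet faces in Lemma \ref{lem:energy} is in the spirit of Agmon-type proofs of essential self-adjointness, as in \cite{NN}. The two inequalities proved in the appendix are variants of \cite[Lemma B.3]{EM16} and \cite[Lemma A.3]{EP}.

Among later works on related equations, \cite{AFV,DJ} obtain higher-order Schauder estimates at a single face. The article \cite{CFPV} treats elliptic equations at corners, for integrable monomial weights with constant exponents. These settings do not include Theorem \ref{thm:main}.

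\subsection{Applications}

A covering argument turns Theorem \ref{thm:main} into the smoothness of global solutions on compact manifolds with corners, \cite[Theorem 1.6]{EP}. The theorem also shows that $u/(x_1\cdots x_{n_0})$ is smooth, so this quotient solves the Doob-transformed equation classically up to the boundary. The boundary Harnack principles of \cite{EP} are obtained by applying to this quotient the Harnack inequality for positive weights \cite{EM16}. We do not reprove that inequality.

\section{Weak solutions and the energy inequality}

In this section we define weak solutions, reduce to operators that are close to a model, and prove the energy inequality for such operators.

\subsection{Local weak solutions}
\label{sec:def}

We write $P:=\pa_t-L$ and introduce the commuting vector fields $Z_i:=x_i\pa_{x_i}$ for $i\le n$ and $Z_{n+l}:=\pa_{y_l}$ for $l\le m$. Since $b_i/x_i$ is smooth for $i\le n_0$, we have
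\begin{equation}
\label{eq:LZ}
L=\sum_{i=1}^nx_i\pa_i^2+\sum_jb_j\pa_j+\sum_{p,q=1}^NA_{pq}Z_pZ_q+\sum_{p=1}^NA_pZ_p+c,
\end{equation}
with smooth coefficients and $A_{pq}=A_{qp}$. We denote the Euclidean gradient by $Du$, and set
\begin{align*}
\nabla u&:=(\sqrt{x_1}u_{x_1},\dots,\sqrt{x_n}u_{x_n},u_{y_1},\dots,u_{y_m}),\\
\Gamma(u,v)&:=\sum_{i=1}^nx_iu_{x_i}v_{x_i}+\sum_{p,q=1}^NA_{pq}Z_pu\,Z_qv.
\end{align*}
The inner product and norm of $L^2(d\mu)$ are $(\cdot,\cdot)$ and $\|\cdot\|$. The space-time norm, that of $L^2_\mu:=L^2(dt\,d\mu)$, is $\|\cdot\|_\mu$. For a relatively open set $U\subset\bar S$, let $U'$ be $U$ with the Dirichlet faces removed, and let $H^1(U)$ be the closure of $C_c^\infty(U')$ in the norm $(\|v\|^2+\|\nabla v\|^2)^{1/2}$. Functions in $C^\infty_c(U')$ need not vanish on the faces $\{x_j=0\}$.

From \eqref{eq:mu} we compute
\begin{equation}
\label{eq:domega}
\pa_i(x_i\omega)=\Big(b_i\mathbf 1_{\{i>n_0\}}+x_i\sum_j(\pa_ib_j)\ln x_j\Big)\omega,
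\qquad
\pa_{y_l}\omega=\Big(\sum_j(\pa_{y_l}b_j)\ln x_j\Big)\omega.
\end{equation}
For smooth $u$ and $v\in C_c^\infty(U')$, integration by parts therefore gives
\begin{equation}
\label{eq:Q}
-(Lu,v)=Q(u,v):=\int\big(\Gamma(u,v)+v\,Vu-cuv\big)\,d\mu,\qquad V=\sum_{p=1}^NV_pZ_p,
\end{equation}
where each $V_p$ is a combination of $1$ and the functions $\ln x_j$ with smooth coefficients. The boundary terms on $\{x_j=0\}$ vanish because they contain the factor $x_j^{b_j}$.

\begin{defn}[Local weak solutions]
\label{defn:weak}
Let $u,g\in L^2_\mu((0,T)\times U)$. We call $u$ a local weak solution of $Pu=g$ on $(0,T)\times U$ if $\psi u\in L^2((0,T);H^1(U))$ for all $\psi\in C_c^\infty((0,T]\times U')$, and
\begin{equation}
\label{eq:weak}
\int_0^T\big(Q(u,v)-(u,v_t)\big)\,dt=\int_0^T(g,v)\,dt,\qquad\forall\,v\in C_c^\infty((0,T)\times U').
\end{equation}
For a solution on $(0,T)\times\cB_R$ we take $U=U_R:=[0,R)^n\times(-R,R)^m$.
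\end{defn}

The solutions considered in \cite[Theorem 1.2 and Definition 2.4(b)]{EP} satisfy these conditions.\footnote{Numbering refers to the arXiv version of \cite{EP}. In the display before Definition 2.4 there, the intersections of faces are to be read as unions, in agreement with the global definition.} At the Dirichlet faces we require nothing beyond $u\in L^2_\mu$.

The functions $\ln x_j$ are locally in $L^2(d\mu)$ on $U'$, so $Q(\cdot,v)$ is continuous on $H^1(U)$ for each test function $v$. Identities that follow from \eqref{eq:Q} for smooth $u$ thus extend to weak solutions, and we obtain three facts.
\begin{enumerate}
\item[(W1)] A smooth function $w$ with $w,Pw\in L^2_\mu$ is a local weak solution with source $Pw$.
\item[(W2)] Multiplying $d\mu$ by a smooth positive function $f$ does not change the meaning of \eqref{eq:weak}, since it replaces $Q(u,v)$ by $Q(u,fv)$.
\item[(W3)] Let $Pu=0$ weakly and $\varphi\in C_c^\infty((0,T]\times U)$. If
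\begin{equation}
\label{eq:comm}
g:=[P,\varphi]u=(P\varphi+c\varphi)u-2\sum_{i=1}^n\varphi_{x_i}Z_iu-2\sum_{p,q=1}^NA_{pq}Z_p\varphi\,Z_qu
\end{equation}
belongs to $L^2_\mu$, then $P(\varphi u)=g$ weakly. Indeed, $Q(\varphi u,v)=Q(u,\varphi v)-([L,\varphi]u,v)$.
\end{enumerate}

\subsection{Reduction to a perturbation of the model operator}

Fix $B\ge\beta_0$ such that $b_j\le B$ on $\bar\cB_2$ for all $j$. For constants $\beta_1=\dots=\beta_{n_0}=0$ and $\beta_j\in[\beta_0,B]$, the \emph{model operator} is
\[
L_\beta:=\sum_{p=1}^N\Lambda_p,\qquad\Lambda_i:=x_i\pa_i^2+\beta_i\pa_i\quad(i\le n),\qquad\Lambda_{n+l}:=\pa_{y_l}^2\quad(l\le m).
\]

\begin{defn}[Flat operators]
An operator $L$ on $S$ is \emph{$(K,\delta)$-flat} if, for some such $\beta$,
\[
L=L_\beta+E,\qquad E=\sum_j(b_j-\beta_j)\pa_j+\sum_{|\gamma|\le2}a_\gamma Z^\gamma,\qquad b_j\le\beta_j,
\]
where the functions $b_j-\beta_j$ and $a_\gamma$ are smooth on $\bar S$, are supported in $\bar\cB_2$, and have $C^K$-norm at most $\delta$. We always take $\delta$ so small, in terms of $N$ and $\beta_0$, that $b_j\ge\beta_0/2$ and $\frac12|\nabla u|^2\le\Gamma(u,u)\le2|\nabla u|^2$.
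\end{defn}

A flat operator has the form \eqref{eq:LZ} on all of $\bar S$, and we define $d\mu$ and $Q$ for it as before.

\begin{lem}[Rescaling]
\label{lem:rescale}
In the setting of Theorem \ref{thm:main}, let $z^0\in\bar\cB_r$, $K\in\NN$ and $\delta>0$. Then there are $\rho\in(0,\sqrt{t_1})$, a $(K,\delta)$-flat operator $\hat L$ (with the same $N$, but possibly other $n_0,n,m$), and an invertible affine map $\Psi$ with $\Psi(0)=z^0$ that takes $U_1$ onto a relatively open subset of $U_R$, with the following property. For every $t_0\in[t_1,T]$, the function
\[
\hat u(t,z):=u(t_0+\rho^2(t-1),\Psi(z))
\]
is a local weak solution of $\hat u_t-\hat L\hat u=0$ on $(0,1)\times U_1$, and $\|\hat u\|_{\hat\mu}\le C\|u\|_\mu$. Here $\rho$, $\hat L$, $\Psi$ and $C$ do not depend on $u$ or $t_0$.
\end{lem}

\begin{proof}
We have $x_i^0\ge(x_i^0)^2$, so \eqref{eq:ell} shows that the principal symbol of $L$ at $z^0$ is at least $\lambda(\sum_i(x_i^0\xi_i)^2+|\eta|^2)$. Count each $x_i$ with $x_i^0>0$ among the $y$-variables. Near $z^0$ the operator still has the form \eqref{eq:LZ}, and the block $(A_{pq}(z^0))_{p,q>n}$ is positive definite. After an affine change of the $y$-variables, $z^0=0$ and this block is the identity.

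Now substitute $(\rho^2x,\rho y)$ for $(x,y)$, multiply the operator by $\rho^2$, and call the result $L^\rho$. The first sum in \eqref{eq:LZ} is unchanged, and the second becomes $\sum_jb_j^\rho\pa_j$ with $b_j^\rho(z):=b_j(\rho^2x,\rho y)$. Every other term acquires a factor $\rho$ or $\rho^2$, except those with two $y$-derivatives. As $\rho\to0$, the coefficients of $L^\rho$ therefore converge in $C^K(\bar\cB_2)$ to those of the model operator with weights $b_j(0)$. Put
\[
\beta_j:=\max_{\bar\cB_2}b_j^\rho,\qquad\hat L:=L_\beta+\chi\,(L^\rho-L_\beta),
\]
where $\chi\in C_c^\infty(U_2)$, $0\le\chi\le1$ and $\chi=1$ on $U_1$. For small $\rho$, the operator $\hat L$ is $(K,\delta)$-flat, and it equals $L^\rho$ on $U_1$. On $\bar\cB_1$ its measure $d\hat\mu$ differs from the pullback of $d\mu$ by a smooth positive factor, so (W2) completes the proof.
\end{proof}

\subsection{The energy inequality}

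The next lemma serves both as a Caccioppoli inequality and as a uniqueness theorem. We use the usual chain rule \cite[Chapter III, Lemma 1.2]{Temam}: if a Hilbert space $H$ is continuously and densely embedded in $L^2(d\mu)$, and if $v\in L^2((0,1);H)$ and $v_t\in L^2((0,1);H^*)$, then $\|v(t)\|^2$ is absolutely continuous, with derivative $2\langle v_t,v\rangle$.

\begin{lem}[Energy inequality]
\label{lem:energy}
Let $L$ be flat, and let $u$ be a local weak solution of $Pu=g$ on $(0,1)\times U$. For all $\varphi\in C_c^\infty((0,1]\times U)$,
\[
\|\varphi u\|_\mu+\|\varphi\nabla u\|_\mu\le C\big(\|\varphi g\|_\mu+\|\Phi u\|_\mu\big),\qquad\Phi:=|\varphi_t|+|D\varphi|+|\nabla\varphi|,
\]
where $C$ depends only on $L$.
\end{lem}

\begin{proof}
Let $W:=1+\sum_j\ln^+(1/x_j)$. Since $V=0$ outside $\bar\cB_2$, we have $|Vu|\le CW|\nabla u|$, so $Q$ is bounded on $H^1(\bar S)$ by Lemma \ref{lem:log}. If $\psi\in C_c^\infty((0,1]\times U')$, then \eqref{eq:weak} shows that $(\psi u)_t\in L^2((0,1);H^1(\bar S)^*)$, and the chain rule gives
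\begin{equation}
\label{eq:energy_id}
\tfrac12\|(\psi u)(s)\|^2+\int_0^sQ(u,\psi^2u)\,dt=\int_0^s(\psi g+\psi_tu,\psi u)\,dt\quad\text{for a.e. }s.
\end{equation}

The support of $\varphi$ may meet the Dirichlet faces, so we take $\psi=\eta\varphi$, where
\[
\eta:=\prod_{i\le n_0}\zeta(x_i/\kappa)\Big(\frac{x_i}{x_i+\eps}\Big)^{1/2},\qquad\theta:=\eta^2,\qquad\eps,\kappa>0.
\]
Here $\zeta$ is smooth, $0\le\zeta\le1$, $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. The function $x/(x+\eps)$ is concave, is at most $x/\eps$, and has slope between $0$ and $1/\eps$. Hence, with $C$ independent of $\eps$ and $\kappa$,
\begin{equation}
\label{eq:theta}
|x_i\theta_{x_i}|\le C\eta,\qquad x_i\theta_{x_ix_i}\le C\eps^{-1}\mathbf 1_{\{x_i\le2\kappa\}}\qquad(i\le n_0).
\end{equation}
We expand
\[
Q(u,\psi^2u)=\int\Big(\psi^2\Gamma(u,u)+2\eta\psi u\,\Gamma(u,\varphi)+\varphi^2u\,\Gamma(u,\theta)+\psi^2u\,(Vu-cu)\Big)d\mu.
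\]
By \eqref{eq:theta}, $\Gamma(u,\theta)=\sum_{i\le n_0}x_i\theta_{x_i}u_{x_i}+O(\eta|\nabla u|)$. For $i\le n_0$, formula \eqref{eq:domega} gives $|\pa_i(x_i\omega)|\le CWx_i\omega$, and so
\begin{align*}
-2\int\varphi^2x_i\theta_{x_i}uu_{x_i}\,d\mu&=\int u^2\,\pa_i(\varphi^2\theta_{x_i}x_i\omega)\,dz\\
&\le CJ+C\int(\Phi+W|\psi|)\,|\varphi|\,u^2\,d\mu,
\end{align*}
where $J(t):=\eps^{-1}\sum_{i\le n_0}\int_{\{x_i\le2\kappa\}}\varphi^2u^2\,d\mu$. Young's inequality now yields
\[
Q(u,\psi^2u)\ge\tfrac14\|\psi\nabla u\|^2-C\big(\|W\psi u\|^2+\|\varphi u\|^2+\|\Phi u\|^2+J\big).
\]
Since $\eta$ does not depend on the variables $x_j$, Lemma \ref{lem:log} applied to $\psi u$ gives
\[
C\|W\psi u\|^2\le\tfrac18\|\psi\nabla u\|^2+C'\big(\|\varphi u\|^2+\|\Phi u\|^2\big).
\]
Insert these two bounds in \eqref{eq:energy_id}. Let first $\kappa\to0$, so that $\int_0^1J\,dt\to0$ because $u\in L^2_\mu$, and then let $\eps\to0$. By Fatou's lemma, for a.e.\ $s$,
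\[
\|(\varphi u)(s)\|^2+\int_0^s\|\varphi\nabla u\|^2dt\le C\int_0^s\big(\|\varphi u\|^2+\|\Phi u\|^2+\|\varphi g\|^2\big)dt.
\]
Gronwall's inequality completes the proof.
\end{proof}

\section{Sobolev estimates with constant exponents}

Weak solutions play no role in this section. Let $\cS$ be the space of smooth functions on $[0,1]\times\bar S$ that vanish for $t$ near $0$, vanish on the Dirichlet faces, and decrease rapidly as $|z|\to\infty$ together with all their derivatives. The operators $\pa_t$, $Z_p$, $\Lambda_p$ and $\pa_j$ preserve $\cS$. For $\alpha\in\NN^N$ and $k\in\NN$, set
\[
\langle f,w\rangle_\alpha:=\int_0^1\!\!\int_SD^\alpha f\,D^\alpha w\prod_{i=1}^nx_i^{\beta_i+\alpha_i-1}\,dz\,dt,\qquad
[w]_\alpha:=\langle w,w\rangle_\alpha^{1/2},\qquad\|w\|_k:=\max_{|\alpha|\le k}[w]_\alpha.
\]
These quantities are finite on $\cS$, because $D^\alpha w$ vanishes on $\{x_i=0\}$ whenever $\beta_i+\alpha_i=0$. Let $X^k$ be the closure of $\cS$ in the Banach space of functions on $(0,1)\times S$ whose weak derivatives satisfy $\|w\|_k<\infty$. Then $X^{k+1}\subset X^k$, and $X^0$ is the full weighted $L^2$-space. The goal of the section is the following result.

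\begin{thm}[Gain of two derivatives]
\label{thm:solve}
For each $K\in\NN$ there is $\delta=\delta(K,N,\beta_0)>0$ such that, if $L$ is $(K,\delta)$-flat and $0\le k\le K$, then $P\cS$ is dense in $X^k$ and
\[
\|w\|_{k+2}\le2\|Pw\|_k,\qquad\forall\,w\in\cS.
\]
\end{thm}

We first prove both assertions for $P_\beta:=\pa_t-L_\beta$. We denote the unit multi-indices by $\fe_p$.

\begin{lem}[Estimate for the model operator]
\label{lem:model}
For all $w\in\cS$ and all $\alpha$, $p$ and $k$,
\begin{equation}
\label{eq:model}
[\Lambda_pw]_\alpha=[w]_{\alpha+2\fe_p}\qquad\text{and}\qquad\|w\|_{k+2}\le\|P_\beta w\|_k.
\end{equation}
\end{lem}

\begin{proof}
Both statements come from the identity
\begin{equation}
\label{eq:key}
\langle f,w\rangle_{\alpha+\fe_p}=-\langle f,\Lambda_pw\rangle_\alpha,\qquad\forall\,f,w\in\cS.
\end{equation}
For $p>n$ this is an ordinary integration by parts. For $p=i\le n$, put $s:=\beta_i+\alpha_i$. Then $D^\alpha\Lambda_iw=x_i^{1-s}\pa_i(x_i^s\pa_iD^\alpha w)$, and we integrate by parts in $x_i$. The boundary term $x_i^s\,D^\alpha f\,\pa_iD^\alpha w$ vanishes at $x_i=0$, because either $s>0$ or $D^\alpha f=0$ there.

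Using \eqref{eq:key} twice, we get $[\Lambda_pw]_\alpha^2=-\langle\Lambda_pw,w\rangle_{\alpha+\fe_p}=[w]^2_{\alpha+2\fe_p}$.

Next let $f:=P_\beta w$. Since $w(0)=0$, we have $\langle w_t,w\rangle_\alpha\ge0$, and so \eqref{eq:key} gives
\begin{equation}
\label{eq:first}
\sum_{p=1}^N[w]^2_{\alpha+\fe_p}\le\langle f,w\rangle_\alpha.
\end{equation}
Replacing $\alpha$ by $\alpha+\fe_q$, we find that
\[
\sum_{p=1}^N[w]^2_{\alpha+\fe_q+\fe_p}\le\langle f,w\rangle_{\alpha+\fe_q}=-\langle f,\Lambda_qw\rangle_\alpha\le[f]_\alpha[w]_{\alpha+2\fe_q}.
\]
The square of the last factor is one of the terms on the left. Hence $[w]_{\alpha+\fe_p+\fe_q}\le[f]_\alpha$ for all $p$ and $q$, which controls the derivatives of orders $2,\dots,k+2$. The same integration by parts at a fixed time, with $\alpha=0$, shows that the spatial weighted $L^2$-norm of $w(t)$ grows at a rate at most that norm of $f(t)$. Thus $[w]_0\le[f]_0$, and then $[w]_{\fe_p}\le[f]_0$ by \eqref{eq:first}.
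\end{proof}

We will use several times that a smooth function $f$ which vanishes on $\{x_i=0\}$ for all $i$ in a set $I$ satisfies
\begin{equation}
\label{eq:divide}
f(z)=\Big(\prod_{i\in I}x_i\Big)\int_{[0,1]^I}\Big(\prod_{i\in I}\pa_i\Big)f(z_s)\,ds,
\end{equation}
where $z_s$ is the point $z$ with $x_i$ replaced by $s_ix_i$ for $i\in I$. We write $h:=x_1\cdots x_{n_0}$.

\begin{lem}[Range of the model operator]
\label{lem:dense}
The space $P_\beta\cS$ is dense in $X^k$ for every $k$.
\end{lem}

\begin{proof}
For $\xi>0$, the function
\[
\phi_{\sigma,\xi}(t,x):=(1+t\xi)^{-\sigma}\exp\Big(-\frac{x\xi}{1+t\xi}\Big)
\]
solves $v_t=xv_{xx}+\sigma v_x$, and $x\phi_{2,\xi}$ solves $v_t=xv_{xx}$. Hence, for $\xi\in(0,\infty)^n$ and $\psi\in C_c^\infty(\RR^m)$, the product
\[
F(t,z):=(e^{t\Delta}\psi)(y)\prod_{i\le n_0}x_i\phi_{2,\xi_i}(t,x_i)\prod_j\phi_{\beta_j,\xi_j}(t,x_j)
\]
satisfies $P_\beta F=0$. If $a\in C^\infty([0,1])$ vanishes near $0$, then $w(t):=\int_0^ta(s)F(t-s)\,ds$ belongs to $\cS$, and
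\begin{equation}
\label{eq:products}
P_\beta w=a(t)\,\psi(y)\,h(x)\,e^{-\xi\cdot x}.
\end{equation}

It remains to see that these products span a dense subspace. By cutting off at infinity, it suffices to approximate a compactly supported $f\in\cS$. By \eqref{eq:divide} the quotient $f/h$ is smooth, so
\[
f=a(t)\,\psi(y)\,h(x)\,e^{-x_1-\dots-x_n}\,f_0(t,e^{-x_1},\dots,e^{-x_n},y),
\]
where $a$ and $\psi$ are as above and equal $1$ on the support of $f$, and $f_0$ is smooth on $[0,1]^{1+n}\times\RR^m$. By the Weierstrass theorem, $f_0$ is a $C^k$-limit of polynomials on any compact box. Replacing $f_0$ by these polynomials gives finite sums of functions \eqref{eq:products}. They converge to $f$ in $\|\cdot\|_k$: the exponential factor controls large $x$, and the factor $x_i$ of $h$ survives in $D^\alpha$ when $\alpha_i=0$.
\end{proof}

\begin{lem}[Orders of the perturbation terms]
\label{lem:orders}
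Let $a$ be smooth on $[0,1]\times\bar S$ and supported in $[0,1]\times\bar\cB_3$. For $w\in\cS$ and $|\gamma|\le2$,
\[
\|aZ^\gamma w\|_k\le C(k,N)\|a\|_{C^k}\|w\|_{k+|\gamma|},\qquad\|\pa_jw\|_k\le\frac2{\beta_0}\|w\|_{k+2}.
\]
\end{lem}

\begin{proof}
Write $x^\alpha:=\prod_{i\le n}x_i^{\alpha_i}$. By the Leibniz rule and the relation $D^\alpha Z_i=(Z_i+\alpha_i)D^\alpha$ for $i\le n$, the function $D^\alpha(aZ^\gamma w)$ is a linear combination of the terms
\[
(D^{\alpha-\alpha'}a)\,x^{\gamma'}D^{\alpha'+\gamma'}w,\qquad\alpha'\le\alpha,\quad\gamma'\le\gamma.
\]
The first bound follows, since $x^{\alpha+2\gamma'}\le Cx^{\alpha'+\gamma'}$ on $\cB_3$. For the second, write
\[
(\beta_j+\alpha_j)D^\alpha\pa_jw=D^\alpha\Lambda_jw-x_jD^{\alpha+2\fe_j}w.
\]
The equality in \eqref{eq:model} then gives Hardy's inequality, $\beta_0[\pa_jw]_\alpha\le2[w]_{\alpha+2\fe_j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:solve}]
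By Lemmas \ref{lem:orders} and \ref{lem:model}, we can choose $\delta$ so that
\[
\|Ew\|_k\le\tfrac12\|w\|_{k+2}\le\tfrac12\|P_\beta w\|_k,\qquad\forall\,w\in\cS,\quad k\le K.
\]
As $P=P_\beta-E$, this gives $\|w\|_{k+2}\le\|P_\beta w\|_k\le2\|Pw\|_k$. Given $f\in\cS$, Lemma \ref{lem:dense} provides $w\in\cS$ with $\|f-P_\beta w\|_k\le\frac16\|f\|_k$. Then
\[
\|f-Pw\|_k\le\big(\tfrac16+\tfrac12\cdot\tfrac76\big)\|f\|_k=\tfrac34\|f\|_k.
\]
The remainder $f-Pw$ lies in $\cS$, so we can iterate. Hence $f$ is in the closure of $P\cS$.
\end{proof}

\section{Boundary regularity of weak solutions}

We now combine Theorem \ref{thm:solve} with the energy inequality. We treat flat operators first and then deduce Theorem \ref{thm:main}.

\begin{prop}[Regularity for flat operators]
\label{prop:flat}
For each $l\in\NN$ there are $K$ and $\delta$, depending only on $l$, $N$, $\beta_0$ and $B$, with the following property. If $L$ is $(K,\delta)$-flat and $u$ is a local weak solution of $Pu=0$ on $(0,1)\times U_1$, then $u\in C^l([\frac12,1]\times\bar\cB_{1/2})$, with norm at most $C(l,L)\|u\|_\mu$.
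\end{prop}

\begin{proof}
Let $l':=2(l+N+1)$. Take $K$ from Lemma \ref{lem:embed}, applied with $l'$, and then take $\delta$ from Theorem \ref{thm:solve}.

\smallskip
\noindent\textbf{Step 1} (The solution operator).
By Theorem \ref{thm:solve}, the map $Pw\mapsto w$ extends from $P\cS$ to a bounded operator $G:X^0\to X^2$, which restricts to a bounded operator $X^k\to X^{k+2}$ for each $k\le K$. To relate $G$ to weak solutions, we use the inequalities
\begin{equation}
\label{eq:compare}
\|f\|_0\le C\|f\|_\mu\quad(f\in L^2_\mu),\qquad\|f\|_\mu\le C\|f\|_K\quad(f\in\cS).
\end{equation}
The norms $\|\cdot\|_0$ and $\|\cdot\|_\mu$ have the same density outside $\bar\cB_2$. On $\cB_2$, the first inequality holds because $b_j\le\beta_j$. The second follows from Lemma \ref{lem:embed}, because $|f(t)|\le h\|f(t)\|_{C^{n_0}(\bar\cB_2)}$ by \eqref{eq:divide} and $h\in L^2(\cB_2;d\mu)$. Since $\cS$ is dense in $L^2_\mu$ and $P\cS$ is dense in $X^K$, we conclude that $P\cS$ is dense in $L^2_\mu$.

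\smallskip
\noindent\textbf{Step 2} (Representation of the weak solution).
Let $\varphi\in C_c^\infty((0,1]\times U_1)$, and choose $\tilde\varphi$ in the same class with $\tilde\varphi=1$ near the support of $\varphi$. Put $g:=[P,\varphi]u$. Formula \eqref{eq:comm} and Lemma \ref{lem:energy}, applied with $\tilde\varphi$, give $\|g\|_\mu\le C\|u\|_\mu$. We claim that
\begin{equation}
\label{eq:rep}
\varphi u=Gg=G\big([P,\varphi](\tilde\varphi u)\big).
\end{equation}
Let $w\in\cS$. By (W1) and (W3), $\varphi u-w$ is a local weak solution on $(0,1)\times\bar S$ with source $g-Pw$. It vanishes for $t\le2s$, for some $s>0$. Apply Lemma \ref{lem:energy} to it with the cutoff $a(t)\chi(z/\rho)$. Here $0\le a\le1$, $a=0$ near $0$ and $a=1$ on $[s,1]$, and $\chi$ is as in the proof of Lemma \ref{lem:rescale}. For $t\ge s$ and $\rho\ge1$ we have $\Phi\le C\rho^{-1/2}$. Letting $\rho\to\infty$, we obtain
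\[
\|\varphi u-w\|_\mu\le C\|g-Pw\|_\mu,
\]
with $C$ independent of $w$. By Step 1 we can let $w$ run through a sequence with $Pw\to g$ in $L^2_\mu$. Then $w\to\varphi u$ and $Pw\to g$ in $X^0$, by \eqref{eq:compare}. Since $w=GPw$, this proves \eqref{eq:rep}.

\smallskip
\noindent\textbf{Step 3} (Induction).
We show that for $0\le k\le K$ and every $\varphi\in C_c^\infty((0,1]\times U_1)$,
\[
\varphi u\in X^{k+2}\qquad\text{and}\qquad\|\varphi u\|_{k+2}\le C(\varphi,k,L)\|u\|_\mu.
\]
For $k=0$ this follows from \eqref{eq:rep} and the bound $\|g\|_0\le C\|g\|_\mu$. Suppose it holds for $k-1$, so that $\tilde\varphi u\in X^{k+1}$. By \eqref{eq:comm} and Lemma \ref{lem:orders}, the operator $[P,\varphi]$ is bounded from $X^{k+1}$ to $X^k$. Hence \eqref{eq:rep} gives the statement for $k$.

\smallskip
\noindent\textbf{Step 4} (Pointwise bounds).
Take $\varphi=1$ on $[\frac12,1]\times\bar\cB_{1/2}$. By Step 3 and Lemma \ref{lem:embed}, the spatial derivatives of $u$ up to order $l'$ have unweighted $L^2$-norm at most $C\|u\|_\mu$ on $(\frac12,1)\times\cB_{1/2}$. On this open box $u_t=Lu$ in the sense of distributions, so $\pa_t^\tau D^\alpha u=D^\alpha L^\tau u$. The same bound therefore holds for all space-time derivatives up to order $l+N+1$. The Sobolev embedding theorem on the box completes the proof.
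\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $l\in\NN$, and take $K$ and $\delta$ from Proposition \ref{prop:flat}. By that proposition and Lemma \ref{lem:rescale}, each $z^0\in\bar\cB_r$ has a relative neighborhood $O$ in $U_R$ and a number $\rho>0$ such that $u$ is of class $C^l$ on $[t_0-\rho^2/2,t_0]\times O$ for all $t_0\in[t_1,T]$. Its norm there is at most $C\|u\|_\mu$, uniformly in $t_0$. Finitely many of these neighborhoods cover $\bar\cB_r$, so
\begin{equation}
\label{eq:Cl}
\|u\|_{C^l([t_1,T]\times\bar\cB_r)}\le C\|u\|_{L^2((0,T);L^2(\cB_R;d\mu))}.
\end{equation}
Since $l$ and $t_1$ are arbitrary, $u\in C^\infty((0,T]\times\bar\cB_r)$.

Every neighborhood of a point on a Dirichlet face has infinite $\mu$-measure. As $u$ is continuous and belongs to $L^2_\mu$, it vanishes on these faces. Consequently $\pa_t^\tau D^\alpha u$ vanishes on $\{x_i=0\}$ for each $i$ in $I:=\{i\le n_0:\alpha_i=0\}$. Applying \eqref{eq:divide} to this function, and then \eqref{eq:Cl} with $l=\tau+|\alpha|+n_0$, we obtain \eqref{eq:main}.
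\end{proof}

\appendix

\section{Two weighted inequalities}

We prove here the two calculus inequalities used above. The first absorbs the logarithms in the form $Q$.

\begin{lem}
\label{lem:log}
Let $d\mu$ be the measure of a flat operator $L$, and let $W=1+\sum_j\ln^+(1/x_j)$. For each $\eps>0$ there is $C=C(\eps,L)$ such that
\[
\|Wv\|^2\le\eps\sum_j\|\sqrt{x_j}\,v_{x_j}\|^2+C\|v\|^2,\qquad\forall\,v\in H^1(\bar S).
\]
\end{lem}

\begin{proof}
By density we may assume that $v\in C_c^\infty(\bar S')$, so that $\|Wv\|<\infty$. Let $\sigma:=\min(1/2,\beta_0/4)$ and $F_j:=x_j^{1-\sigma}e^{-x_j}$. Then $b_j\ge2\sigma$ and $F_j\le\min(1,\sqrt{x_j})$. By \eqref{eq:domega},
\[
\frac{\pa_j(F_j\omega)}{\omega}=(b_j-\sigma)x_j^{-\sigma}e^{-x_j}+F_j\Big(\sum_{i=n_0+1}^n(\pa_jb_i)\ln x_i-1\Big)\ge\sigma x_j^{-\sigma}-CW.
\]
Since $F_j\omega$ vanishes at $x_j=0$, we have $\int\pa_j(F_j\omega v^2)\,dz=0$. Therefore
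\[
\sigma\int x_j^{-\sigma}v^2\,d\mu\le C\int Wv^2\,d\mu+2\int\sqrt{x_j}\,|vv_{x_j}|\,d\mu\le C'\|Wv\|^2+\|\sqrt{x_j}\,v_{x_j}\|^2.
\]
For any $\eps'>0$ we have $W^2\le\eps'\sum_jx_j^{-\sigma}+C(\eps')$. Multiply this by $v^2$, integrate, and apply the preceding bound. For small $\eps'$ the term $\|Wv\|^2$ on the right is absorbed by the left-hand side.
\end{proof}

The second inequality converts the norms $\|\cdot\|_k$ into pointwise bounds.

\begin{lem}
\label{lem:embed}
Let $l\in\NN$, let $M>l+B$ be an integer, and put $K:=l+NM$. Then
\[
\int_0^1\|w(t)\|^2_{C^l(\bar\cB_2)}\,dt\le C\|w\|_K^2,\qquad\forall\,w\in X^K.
\]
\end{lem}

\begin{proof}
By density and Lemma \ref{lem:orders} with $\gamma=0$, we may assume that $w\in\cS$ is supported in $[0,1]\times\bar\cB_3$. Let $|\gamma|\le l$ and $\alpha:=\gamma+(M,\dots,M)$. For a smooth function $v$ of one variable that vanishes for large arguments, Taylor's formula reads
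\[
v(s)=\frac{(-1)^M}{(M-1)!}\int_s^\infty(\xi-s)^{M-1}v^{(M)}(\xi)\,d\xi.
\]
Applying it in each of the $N$ variables, we get
\[
\sup_z|D^\gamma w(t,z)|\le C\int_{\cB_3}|D^\alpha w(t,z)|\prod_{i=1}^nx_i^{M-1}\,dz.
\]
By the Cauchy--Schwarz inequality,
\[
\int_0^1\sup_z|D^\gamma w(t,z)|^2\,dt\le C[w]_\alpha^2\int_{\cB_3}\prod_{i=1}^nx_i^{M-\beta_i-\gamma_i-1}\,dz.
\]
The last integral is finite because $M>\beta_i+\gamma_i$, and $[w]_\alpha\le\|w\|_K$ because $|\alpha|\le K$.
\end{proof}

\end{document}
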